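\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath, amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Twisting Kerr--Schild geometries in general $f(R)$ gravity: \mbox{A no-go theorem} in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Kerr--Schild solutions of $f(R)$ gravity with a twisting geodesic null congruence on a flat, de Sitter or anti--de Sitter background. The profile function is arbitrary, and no symmetry or boundary condition is assumed. For the rotating Kerr--(A)dS congruence we prove that the scalar curvature is constant, for every $f$ and in every dimension $n\ge4$. Unless $df/dR$ vanishes at that constant, the metric is Kerr--(A)dS. In four dimensions the curvature stays constant when an aligned Maxwell field is added. We also treat all other twisting geodesic congruences in four-dimensional vacuum. The only solutions with nonconstant curvature form one family of Taub--NUT type, and there are none if $f$ is real-analytic on the whole real line.
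\end{abstract}

\pacs{04.20.Jb, 04.50.Kd, 04.50.Gh}
\maketitle

\section{Introduction}

Many rotating black hole metrics are obtained by adding the square of a null one-form to a maximally symmetric background \cite{ks}. If the null direction is geodesic, the mixed Ricci tensor is linear in the added term \cite{gg,dg}. The solutions of Carter \cite{carter} and of Myers and Perry \cite{mp} have this structure, as do the Kerr--(A)dS metrics in all dimensions \cite{glpp,hhoy}. The general theory of such Einstein metrics was developed in Refs.~\cite{opp,malek}. There the field equations were found to impose an algebraic condition on the congruence, called the optical constraint.

In $f(R)$ gravity \cite{soti} the Kerr--(A)dS metrics reappear as solutions of constant scalar curvature \cite{larran,cembra}. No-hair theorems exclude a varying curvature under assumptions on the horizon, the asymptotics and the function $f$ \cite{whitt,sf}. Without such assumptions the curvature can vary. Static examples in which $df/dR$ is linear in the radius are given in Refs.~\cite{mv,sz}, and Taub--NUT examples in Ref.~\cite{nut}.

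Aliev \cite{aliev} recently found a local obstruction caused by rotation. He considered the model $f=R+\alpha R^2-2\Lambda$ in four dimensions, with the Kerr--AdS congruence and the profile $m(r)/(r^2+a^2\cos^2\theta)$, and showed that $R$ must be constant. He also suggested that this might hold for a generic $f$. Esmer and T\"urkmen \cite{et} added electric charge, keeping the same model, dimension, congruence and profile. Both proofs rest on the prescribed angular dependence of the profile.

One may therefore ask whether the obstruction belongs to this special ansatz or to rotating Kerr--Schild geometry as such.

In this paper we let the function $f$, the profile, the dimension and the twisting geodesic congruence all be arbitrary. The main step is to prove that the optical constraint still holds when the curvature varies. From it we obtain a no-go theorem for the Kerr--(A)dS congruence in every dimension, which includes the extension suggested in Ref.~\cite{aliev}. In four dimensions we also find every twisting geodesic congruence for which the obstruction fails.

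\section{Field equations and the Kerr--Schild ansatz}

We work on a connected spacetime of dimension $n\ge4$, with all fields smooth. The function $f$ is smooth on an open interval containing the values of $R$, and does not vanish identically on any subinterval. With $F=f_R=df/dR$, the vacuum equations are
\begin{equation}
FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}+(g_{\mu\nu}\nabla^2-\nabla_\mu\nabla_\nu)F=0 .
\label{field}
\end{equation}
Their trace is $(n-1)\nabla^2F+FR=nf/2$, so they are equivalent to
\begin{equation}
E_{\mu\nu}\equiv FR_{\mu\nu}-\nabla_\mu\nabla_\nu F=\lambda g_{\mu\nu},
\qquad
\lambda=\frac{FR-f/2}{n-1}.
\label{E}
\end{equation}

The metric is taken to be
\begin{equation}
g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu},\qquad h_{\mu\nu}=Hk_\mu k_\nu .
\label{ks}
\end{equation}
The background $\bar g$ has constant sectional curvature $K$, of either sign or zero, and scalar curvature $R_0=n(n-1)K$. The vector $k$ is null, geodesic and affinely parametrized. The profile $H$ may depend on all coordinates. We call the integral curves of $k$ rays, write $r$ for an affine parameter, and denote $k^\mu\partial_\mu$ by a prime.

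Let $(k,\ell,e_i)$ be a null frame of $\bar g$ with $k\cdot\ell=1$. The $n-2$ orthonormal vectors $e_i$ span the screen, and the frame indices $0$ and $1$ refer to $k$ and $\ell$. We write $\delta c$ for the screen gradient of a function $c$, with components $e_i(c)$. The optical matrix and the related quantities are
\begin{equation}
L_{ij}=e_i^\mu e_j^\nu\bar\nabla_\nu k_\mu,\qquad
S=\tfrac12(L+L^T),\qquad \Theta=\tr L,\qquad |L|^2=\tr LL^T .
\end{equation}
In a frame parallel along the rays, the Sachs equation reads $L'=-L^2$.

We assume that $k$ is \emph{twisting}: on a dense set $k\wedge dk\ne0$, or equivalently $L\ne L^T$. A nonzero closed one-form cannot then be proportional to $k$. Hence, on any open set,
\begin{equation}
c'=0\ \text{ and }\ \delta c=0\quad\Longrightarrow\quad dc=0 .
\label{twist}
\end{equation}

Choose $\Sigma\neq0$ with $\Sigma'=\Theta\Sigma$, and set $m=\Sigma H$. We need the following known components of the Ricci tensor of (\ref{ks}), taken from Eqs.~(23)--(26) of Ref.~\cite{malek} with $H=-2\mathcal H$:
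\begin{align}
&R_{\mu\nu}k^\nu\propto k_\mu,\qquad R=R_0+m''/\Sigma ,
\label{scalar}\\
&R_{ij}=(n-1)K\delta_{ij}+(H'+\Theta H)S_{ij}-H(LL^T)_{ij},
\label{Rij}\\
&R_{1i}=\tfrac12\left[e_i(H')+\Theta\, e_i(H)-2L_{ij}e_j(H)\right]+\dots
\label{R1i}
\end{align}
The omitted terms are linear in $H$ and $H'$, with no other derivatives of $H$. The connections of $g$ and $\bar g$ differ by
\begin{equation}
C^\rho_{\mu\nu}=\tfrac12\left(\bar\nabla_\mu h^\rho_\nu+\bar\nabla_\nu h^\rho_\mu-\bar\nabla^\rho h_{\mu\nu}\right)+\tfrac12HH'k^\rho k_\mu k_\nu .
\label{conn}
\end{equation}
In particular, $C^\rho_{\mu\nu}k^\nu=\frac12H'k^\rho k_\mu$ and $C^\rho_{ij}=HS_{ij}k^\rho$.

By the \emph{Kerr--(A)dS congruence} we mean the vector $k$ of Sec.~2 of Ref.~\cite{glpp}. It depends on parameters $a_i$ with $1+Ka_i^2>0$, where $1\le i\le\lfloor n/2\rfloor$ and $a_{n/2}=0$ for even $n$. The spheroidal radius $r$ is an affine parameter. The direction cosines $x_i$, which obey $\sum x_i^2=1$, are constant on the rays. The Kerr--(A)dS metric satisfies $R_{\mu\nu}=(n-1)Kg_{\mu\nu}$ and has
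\begin{equation}
H=\frac{2M}{U},\qquad
rU=r^{\,n-2\lfloor n/2\rfloor}\sum_i x_i^2\prod_{j\ne i}(r^2+a_j^2).
\label{kerr}
\end{equation}
For $K=0$ it is the Myers--Perry metric. If only one parameter $a$ is nonzero, then
\begin{align}
d\bar s^2={}&-\frac{(1-Kr^2)\Delta_\theta}{\Xi}\,dt^2
+(r^2+a^2\cos^2\theta)\left[\frac{dr^2}{(1-Kr^2)(r^2+a^2)}+\frac{d\theta^2}{\Delta_\theta}\right]\nonumber\\
&+\frac{(r^2+a^2)\sin^2\theta}{\Xi}\,d\phi^2+r^2\cos^2\theta\,d\Omega_{n-4}^2,
\label{single}\\
k^\mu\partial_\mu={}&\partial_r-\frac{\partial_t}{1-Kr^2}-\frac{a\,\partial_\phi}{r^2+a^2},\nonumber
\end{align}
with $\Delta_\theta=1+Ka^2\cos^2\theta$ and $\Xi=1+Ka^2$. The ansatz of Ref.~\cite{aliev} is the case $n=4$, $K=-l^{-2}$, $m=m(r)$.

\section{No-go theorem}

\noindent
\textbf{Theorem.}
{\itshape Let the metric (\ref{ks}), with $k$ geodesic and twisting and with $H$ arbitrary, satisfy Eq.~(\ref{field}) in dimension $n\ge4$.

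(a) If $k$ is the Kerr--(A)dS congruence with some $a_i\ne0$, then $R$ is constant, for every $f$. If $f_R\ne0$ at this constant, then $R=R_0$ and $H=2M/U$ with constant $M$.

(b) Let $f$ be real-analytic on the whole real line, and let $k$ be any twisting geodesic congruence. If $n=4$, or if $\det L\ne0$, then $R$ is constant.

(c) Let $n=4$, with any $f$ and any twisting geodesic $k$. Near each point of an open dense subset of $\{dR\ne0\}$, after a rescaling of $k$,
\begin{equation}
ds^2=2k\,dr+\left(Kw+\frac{m(r)}{w}\right)k^2+w\,\gamma,\qquad
k=du+2b\mathcal A,\qquad w=r^2+b^2 .
\label{nut}
\end{equation}
Here $b\ne0$ is constant, and $\gamma$ is a two-metric with Gaussian curvature $4Kb^2$ and area form $d\mathcal A$. For some constant $B$,
\begin{equation}
F=r+B,\qquad w\,(Fm')'=4\,(rFm'-Bm).
\label{nutode}
\end{equation}
Conversely, every nonconstant solution $m$ of (\ref{nutode}) locally gives a twisting Kerr--Schild solution with nonconstant $R$, for some $f$.

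(d) For $n=4$, the constancy of $R$ in (a) also holds with a minimally coupled Maxwell field that has $k$ as a principal null direction.\par}
\medskip

We first reduce part of the field equations to ordinary differential equations along a ray. These leave three possible forms of $L$ where $R$ varies, and the theorem follows by examining them.

\subsection{Equations along a ray}

Because $\bar g$ has constant curvature, the tensor
\begin{equation}
T_{\mu\nu}=\bar\nabla_\mu\bar\nabla_\nu F+KF\bar g_{\mu\nu}
\end{equation}
is a Codazzi tensor, that is, $\bar\nabla_\rho T_{\mu\nu}$ is totally symmetric. Contracting Eq.~(\ref{E}) with $k^\nu$ and using Eqs.~(\ref{scalar}) and (\ref{conn}), we find
\begin{equation}
T_{\mu\nu}k^\nu=\tau k_\mu
\label{eigen}
\end{equation}
for some function $\tau$. In particular $F''=0$, so that
\begin{equation}
F=Ar+B,\qquad A'=B'=0 .
\end{equation}
The derivative of (\ref{eigen}), together with the Codazzi property, gives
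\begin{equation}
k^\rho\bar\nabla_\rho T_{\mu\nu}=k_\nu\partial_\mu\tau-(T_{\nu\rho}-\tau\bar g_{\nu\rho})\bar\nabla_\mu k^\rho .
\label{master}
\end{equation}
The left side is symmetric, so comparison of the $01$ and $10$ components gives $\tau'=0$. Define the symmetric matrix $V_{ij}=T_{ij}-\tau\delta_{ij}$. In a parallel frame the screen components of (\ref{master}) are
\begin{equation}
V'=-VL=-L^TV .
\label{V}
\end{equation}

Now put $G=FH$ and $\psi=\lambda+\tau-nKF$. Since $\det g=\det\bar g$, we have $\nabla^2F=\bar\nabla^2F-Am'/\Sigma$. The trace of Eq.~(\ref{E}) thus becomes
\begin{equation}
(Fm')'=\Sigma\,(n\psi+\tr V).
\label{trace}
\end{equation}
We shall work with the system
\begin{align}
&G'+\Theta G=P, \label{a}\\
&PS-GLL^T-\psi\mathbf 1=V, \label{b}\\
&P'-\frac AF\,P+\left(|L|^2+\frac{A^2}{F^2}\right)G=2\psi . \label{c}
\end{align}
The first equation defines $P$, and the second is the screen part of Eq.~(\ref{E}). The third follows from (\ref{trace}) and the trace of (\ref{b}), because $m'/\Sigma=P/F-AG/F^2$ and $(Fm')'/\Sigma=P'+\Theta P-Am'/\Sigma$.

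Finally, for a given $F$ we can write $E_{1i}=-T_{1i}+\mathcal D_i[H]$, with $\mathcal D$ a linear operator. Equations (\ref{R1i}) and (\ref{conn}) show that
\begin{equation}
\mathcal D[cH]=c\,\mathcal D[H]+\tfrac12\,(P-2GL)\,\delta c\qquad\text{if } c'=0,
\label{leibniz}
\end{equation}
where $G$ and $P$ are formed from $H$.

\subsection{The optical constraint}

Suppose that $R$ is not constant. Let $\mathcal U$ be the subset of $\{dR\ne0\}$ on which $f_{RR}$, $F$, $H$, $R-R_0$ and $L-L^T$ are all nonzero. It is open and dense in $\{dR\ne0\}$. Indeed, if $f_{RR}$ vanished on an open subset, then $f=c_1R+c_0$ on an interval, and the trace of (\ref{field}) would give $c_1=c_0=0$. Where $f_{RR}\neq0$, the vanishing of $F$, $H$ or $R-R_0$ on an open set would give $dR=0$. Locally on $\mathcal U$, both $R$ and $\lambda$ are functions of $F$.

\medskip
\noindent
\textbf{Lemma 1.}
{\itshape Along each ray in $\mathcal U$, the origin of $r$ and the parallel frame can be chosen so that
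\begin{equation}
L=\bigoplus_{\alpha=1}^{p}\begin{pmatrix}r&b_\alpha\\-b_\alpha&r\end{pmatrix}^{-1}\oplus\ \frac1r\,\mathbf 1_q\ \oplus\ 0_s,
\qquad p\ge1,\quad b_\alpha>0,\quad b_\alpha'=0 .
\label{canon}
\end{equation}}

For Einstein metrics with $R=R_0$ this form was derived in Refs.~\cite{opp,malek}. There $V=\psi=0$, and it follows algebraically from (\ref{b}). Here $V$ and $\psi$ are unknown. We shall show that a violation of (\ref{canon}) makes all unknowns rational in $r$. The equations then hold as identities between rational functions, and can be examined at $r\to+\infty$ whether or not the spacetime extends that far.

\emph{Proof. Step 1: $\ker L=\ker L^T$.} Put $r=0$ at a point of the ray. Then $L=L_0(1+rL_0)^{-1}$, and we may take $\Sigma=\det(1+rL_0)$. Both kernels are independent of $r$, and so is $V(1+rL_0)$, by (\ref{V}).

If the kernels differ, there is a constant unit vector $e$ with $L^Te=0$ and $y=Le\ne0$. Equation (\ref{b}) gives $Ve=\frac12Py-\psi e$. Since $y'=-Ly$, the equation $V'e=-L^TVe$ reads
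\[
P'y-PLy-2\psi'e=-PL^Ty .
\]
We have $e\cdot y=0$. Taking scalar products with $y$ and with $e$, we obtain
\begin{equation}
P'=0,\qquad \psi'=\tfrac12P|y|^2 .
\label{mono}
\end{equation}
Then $\Sigma G$ is a polynomial by (\ref{a}), and $\psi$ is rational by (\ref{c}). The system is linear and homogeneous in $(G,P,\psi,V)$, so we may normalize it.

If $P=0$, take $G=1/\Sigma$. Now $\psi$ is constant, and (\ref{c}) reads $|L|^2+A^2/F^2=2\psi\Sigma$. Setting $r=0$ shows that $\psi>0$, and therefore $\Sigma>0$ at large $r$. There $-V=\psi\mathbf 1+LL^T/\Sigma\ge\psi\mathbf 1$, so $1+rL_0=V^{-1}V(0)$ is bounded. This forces $L_0=0$, a contradiction.

If $P\ne0$, take $P=1$. Then $G\sim r/(d+1)$, where $d=\deg\Sigma$. Let $e_*$ be a constant unit vector in $\ker L$. By (\ref{V}) and (\ref{b}), the quantity $e_*\cdot Ve_*=-G|L^Te_*|^2-\psi$ is constant. Hence $\psi$ is bounded above at large $r$, and (\ref{c}) implies $L\to0$. A nonzero nilpotent Jordan block of $L_0$ would contribute a nonzero polynomial to $L$, so there is none. Consequently $rL\to\Pi$, the projector of rank $d$ onto $\operatorname{im}L_0$ along $\ker L_0$. This projector is not orthogonal, because the kernels differ, and thus $|\Pi|^2>d$. With $\epsilon=\lim rA/F\in\{0,1\}$, Eq.~(\ref{c}) gives
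\[
\lim_{r\to\infty}2r\psi=\frac{|\Pi|^2-\epsilon d}{d+1}>0 .
\]
The rational function $\psi$ therefore decreases at large $r$, contrary to (\ref{mono}).

\emph{Step 2: the invertible block.} By Step 1 and the Sachs equation, $L=(r+Z)^{-1}\oplus0_s$. The sum is orthogonal, and $Z$ is a constant, nonsymmetric $d\times d$ matrix. Shift $r$ so that $\tr Z=0$. We must show that $Y=\frac12(Z+Z^T)$ vanishes. Suppose that it does not.

Equations (\ref{b}) and (\ref{V}) give $V=V_1\oplus(-\psi\mathbf 1_s)$, where $V_1=V_0(r+Z)^{-1}$ and $V_0$ is constant. Expanding the symmetric matrix $V_1$ in $1/r$ shows that $V_0$ and $V_0Z$ are symmetric. Multiply the first block of (\ref{b}) by $r+Z$ on the left and by $r+Z^T$ on the right:
\begin{equation}
(rP-G-r^2\psi)\mathbf 1+(P-2r\psi)Y-\psi ZZ^T=(r+Z)V_1(r+Z^T).
\label{star}
\end{equation}
The right side is rational and equals $rV_0+O(1)$. Taking the traces of (\ref{star}) against $Y$ and $\mathbf 1$, we find
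\begin{equation}
P=(2r+c_1)\psi+P_*,\qquad G=(r^2+c_1r-c_0)\psi+G_* .
\label{PG}
\end{equation}
Here $c_0$ and $c_1$ are constants. The functions $P_*$ and $G_*$ are rational in $r$ and linear in $V_0$, with
\[
P_*=\beta r+O(1),\qquad G_*=\beta r^2+O(r),\qquad \beta=\tr(YV_0)/|Y|^2 .
\]
Insert (\ref{PG}) into (\ref{a}) and (\ref{c}), and use $\Theta\sim d/r$ and $|L|^2\sim d/r^2$. The result is
\begin{align}
r\psi'+d\,\psi&\simeq-(d+1)\beta, \label{lim1}\\
2r\psi'+(d-1)\psi&\simeq-(d+1)\beta\qquad(\text{if }A\ne0). \label{lim2}
\end{align}
Each line stands for an exact linear equation in $r\psi'$ and $\psi$, whose coefficients and right side are rational functions with the displayed limits at infinity.

If $A\ne0$, the determinant of this pair tends to $-(d+1)$. Solving the pair, we see that $\psi$ is rational and that both $\psi$ and $r\psi'$ tend to $-\beta$. A rational function with a finite limit has $r\psi'\to0$, so $\beta=0$.

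If $A=0$, then $R$ and $\psi$ are constant on the ray. By (\ref{trace}), so is $\tr V_1=\tr V_0/r-\tr(YV_0)/r^2+\dots$ Again $\beta=0$, and (\ref{lim1}) gives $\psi=0$.

In both cases $\psi\to0$ and $P-2r\psi$ is bounded. The trace-free part of (\ref{star}) is then bounded, so $V_0\propto\mathbf 1$. As $V_0Z$ is symmetric and $Z$ is not, $V_0=0$. Hence $P_*=G_*=0$. For $A\neq0$ the pair (\ref{lim1}), (\ref{lim2}) is now homogeneous, so $\psi=0$ in this case too. Equation (\ref{PG}) gives $G=0$, which is false on $\mathcal U$. Therefore $Z$ is antisymmetric and nonzero, and a constant rotation brings $L$ to the form (\ref{canon}). \hfill$\square$

\subsection{The three remaining cases}

We shrink $\mathcal U$ to an open dense subset on which $p$, $q$ and $s$ are locally constant, and on which $A$ is locally either zero or nowhere zero. The form (\ref{canon}) implies $S=rLL^T$, so $r=\Theta/|L|^2$ is a smooth function. We take $\Sigma=r^q\prod_\alpha(r^2+b_\alpha^2)$.

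\medskip
\noindent
\textbf{Lemma 2.}
{\itshape On $\mathcal U$ all $b_\alpha$ equal one function $b$, and locally one of the following holds:

(i) $A\ne0$, $q=s=0$, and $T=\tau\bar g$ with constant $\tau$;

(ii) $A\ne0$, $q\ge2$, $s=0$, and $B=0$;

(iii) $A=0$, $q=0$, and $s\ge1$.

\noindent In cases (i) and (ii), $B$ and $Ab$ are constants.\par}
\medskip

\emph{Proof.} Set
\begin{equation}
N=rP-G=(rFm'-Bm)/\Sigma .
\label{N}
\end{equation}
Then $N'=r(P'+|L|^2G)$, and Eqs.~(\ref{b}) and (\ref{c}) become
\begin{equation}
V=NLL^T-\psi\mathbf 1,\qquad rAm'=\Sigma\,(N'-2r\psi).
\label{red}
\end{equation}
On each $2\times2$ block $V$ is a multiple of the identity. It vanishes there, since $VL$ is symmetric. Thus $N=(r^2+b_\alpha^2)\psi$ for every $\alpha$.

If $\psi$ vanished on a segment of a ray, we would have $N=0$ and $Am'=0$. Then $m'=0$ or $rm'=m$, and either gives $R=R_0$, which is excluded. Hence all $b_\alpha$ are equal. With $w=r^2+b^2$,
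\begin{equation}
N=w\psi,\qquad rAm'=w\Sigma\,\psi' .
\label{red2}
\end{equation}
On the other two blocks $V$ equals $b^2\psi/r^2$ and $-\psi$. Equation (\ref{V}) therefore requires $\psi=cr$ with $c'=0$ if $q\ge1$, and $\psi'=0$ if $s\ge1$.

Let $A=0$. Then $\psi$ is a nonzero constant on each ray, so $q=0$. The screen derivative of $k^\mu\partial_\mu F=0$ and Eq.~(\ref{eigen}) give $L^T\delta F=0$. If $s=0$, then $dF=0$ by (\ref{twist}), which is excluded. This is case (iii).

Let $A\ne0$. If $\psi'=0$ along a ray, (\ref{red2}) gives $m'=0$ and $R=R_0$. Hence $s=0$. Suppose first that $q\ge1$. Then $Am'=cw\Sigma/r$, and
\begin{equation}
R-R_0=\frac cA\left[n-1+(q-1)\frac{b^2}{r^2}\right].
\label{caseii}
\end{equation}
Since $F$ varies along the ray, so does $R$, and thus $q\ge2$. The equation $N=crw$ reduces to $B(rm'-m)=0$. As $m''\ne0$, we get $B=0$, so that $b^2/r^2=(Ab)^2/F^2$. Neighboring rays share an interval of values of $F$, and $R$ is the same function of $F$ on all of them. By (\ref{caseii}), $Ab$ is constant. This is case (ii).

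There remains $A\ne0$ with $q=s=0$. Now $V=0$ and $L=(r-bJ)/w$, where $J^T=-J$ and $J^2=-\mathbf 1$. We can write
\[
T_{\mu\nu}=\tau\bar g_{\mu\nu}+k_\mu z_\nu+z_\mu k_\nu,\qquad k\cdot z=0 .
\]
Let $\mathbf z$ be the screen part of $z$. The $1i$ and $i1$ components of (\ref{master}) give $\mathbf z'=0$ and $\delta\tau=L^T\mathbf z$. The screen part of the contracted Codazzi equation $\bar\nabla^\mu T_{\mu\nu}=n\,\partial_\nu\tau$ is then
\[
(\Theta+L)\,\mathbf z=(n-1)L^T\mathbf z .
\]
Since $\Theta=(n-2)r/w$, this says $nbJ\mathbf z=0$. Hence $\mathbf z=0$, and $\tau$ is constant by (\ref{twist}). The remainder $T-\tau\bar g=\zeta\,k\otimes k$ is again a Codazzi tensor. The $ij1$ component of its Codazzi equation is $\zeta(L-L^T)=0$, so $T=\tau\bar g$.

It follows that $\psi$ and $\eta=n\psi-F(R-R_0)$ are functions of $F$ alone. Equation (\ref{trace}) reads $Am'=\eta\Sigma$, and its derivative is
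\[
R-R_0=\frac{d\eta}{dF}+\eta\,\frac{\Theta}{A},\qquad
\frac\Theta A=\frac{(n-2)(F-B)}{(F-B)^2+(Ab)^2}.
\]
As $R\ne R_0$, the function $\eta$ does not vanish on any interval. So $\Theta/A$ is the same rational function of $F$ on neighboring rays, and $B$ and $Ab$ are constant. This is case (i). \hfill$\square$

\subsection{The Kerr--(A)dS congruence}

\emph{Proof of (a).} We first determine $L$. An expanding Kerr--Schild metric with $H\neq0$ and $R_{\mu\nu}=(n-1)Kg_{\mu\nu}$ has an optical matrix of the form (\ref{canon}), with $p\ge0$, and has $H\propto r/\Sigma$ on each ray (Sec.~6.1 of Ref.~\cite{malek}). Applied to (\ref{kerr}), this gives $\Sigma\propto(r-r_0)U$, where $r_0$ is the origin used in (\ref{canon}). All zeros of $\Sigma$ have real part $r_0$.

Suppose that all $x_i\ne0$, and regard the sum in (\ref{kerr}) as a polynomial in $-r^2$. By sign changes, it has a root strictly between any two consecutive distinct values of the $a_i^2$. A value taken by exactly $j$ of the $a_i^2$ is a root of multiplicity $j-1$. These account for all the roots. The zeros of $U$ thus lie on the imaginary axis, so $r_0=0$ and $\Sigma=rU$. This polynomial has degree $n-2$, so $s=0$. The $b_\alpha^2$ are the positive roots just listed, and there is at least one. The list also shows the following.

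If no $a_i$ vanishes, then $n$ is odd and $q=1$. If some $a_i$ vanishes, then the $b_\alpha$ are all equal only when exactly one parameter $a$ is nonzero. In that case $p=1$, $q=n-4$ and, up to a sign that we absorb in the orientation of the screen, $b=a\cos\theta$.

Suppose now that $R$ is not constant. Lemma 2 excludes $q=1$ and unequal $b_\alpha$, and case (iii) needs $s\ge1$. We are left with the background (\ref{single}) and
\[
F=B+c\,\frac rb,\qquad b=a\cos\theta,
\]
for constants $B$ and $c\ne0$. As in Ref.~\cite{aliev}, the $r\theta$ component supplies the contradiction. Since $k\cdot\partial_\theta=0$, Eq.~(\ref{eigen}) requires $T(k,\partial_\theta)=0$. The metric (\ref{single}) gives instead
\begin{equation}
T(k,\partial_\theta)=\left[F_{,rb}-\frac{bF_{,r}+rF_{,b}}{r^2+b^2}\right]\frac{db}{d\theta}
=\frac{2ca\sin\theta}{r^2+b^2}\ne0 .
\label{rtheta}
\end{equation}
Hence $R$ is constant.

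If $F\ne0$, rescale $f$ so that $F=1$. Then $T=K\bar g$, $V=0$, $\psi$ is constant, and $NLL^T=\psi\mathbf 1$. Suppose that $\psi=0$. By (\ref{N}), $H=Cr/\Sigma$ with $C'=0$. Since $\mathcal D[r/\Sigma]=0$, Eq.~(\ref{leibniz}) gives $(1-2rL)\,\delta C=0$. The matrix $1-2rL$ is invertible for (\ref{canon}), so $C$ is constant by (\ref{twist}). This is the Kerr--(A)dS metric.

It remains to exclude $\psi\ne0$. In that case $LL^T\propto\mathbf 1$, which by the above list requires $n=4$. The equation $rm'-m=\psi w^2$ gives
\[
m=\psi\left(\tfrac13r^4+2b^2r^2-b^4\right)+Cr,\qquad C'=0 .
\]
Use the screen spanned by $\sqrt{\Delta_\theta/w}\;\partial_\theta$ and $(a\sin^2\theta\,\partial_t+\Delta_\theta\partial_\phi)/(\sin\theta\sqrt{w\Delta_\theta})$. For this screen $\mathcal D[r^j/w]=0$. Indeed, the metric with $H=r^j/w$ has Carter's Boyer--Lindquist form \cite{carter}. Its $t$--$\phi$ reflection preserves the screen and exchanges the two null normals, so $R_{0i}=0$ implies $R_{1i}=0$.

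Apply (\ref{leibniz}) to each power of $r$ in $m$, and multiply by $L^{-1}=r+bJ$. This yields
\[
(bJ-r)\left(\delta C-8\psi b^2J\,\delta b\right)=0 .
\]
The first factor is invertible, so
\[
\partial_\theta C=0,\qquad
a\sin^2\theta\,\partial_tC+\Delta_\theta\,\partial_\phi C=\pm8\psi a^3\Delta_\theta\sin^2\theta\cos^2\theta .
\]
In the second equation the left side has degree at most one in $\cos^2\theta$, while the right side has degree at least two. This contradiction proves (a).

\medskip
\emph{Proof of (d).} The stress tensor of an aligned Maxwell field is traceless, has $k$ as an eigenvector, and is isotropic on the screen. Thus Eqs.~(\ref{eigen})--(\ref{trace}) and the construction of $\mathcal U$ are unchanged, while (\ref{b}) gains a multiple of $\mathbf 1$. For the four-dimensional Kerr--(A)dS congruence $L=(r-bJ)/w$, so $V\propto\mathbf 1$. The symmetry of $VL$ then gives $V=0$. As in Lemma 2, $A$ cannot vanish on an open subset of $\mathcal U$, because $L$ is invertible. The argument for case (i) used only these facts and Eqs.~(\ref{master}) and (\ref{trace}). Hence $B$ and $Ab$ are constant, and (\ref{rtheta}) is again a contradiction.

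\subsection{Arbitrary twisting congruences}

\emph{Proof of (b).} Suppose that $R$ is not constant. Case (iii) requires $n\ge5$ and $\det L=0$, so we are in case (i) or (ii). Fix a point on a ray in $\mathcal U$, and consider the half-line of values of $r$ leading from it away from the zero of $F$. We claim that $R(r)$ continues to a bounded real-analytic function on this half-line.

In case (ii) this is clear from (\ref{caseii}). In case (i), Eqs.~(\ref{trace}), (\ref{N}) and (\ref{red2}) give
\begin{equation}
w\,(Fm')'=n\,(rFm'-Bm).
\label{ode}
\end{equation}
The only finite real singular point of this linear equation is the zero of $F$. Infinity is a regular singular point, with leading behaviors $m\sim r^0$ and $m\sim r^n$. Hence $m''=O(r^{n-2})$, and $R-R_0=m''/w^{(n-2)/2}$ is bounded.

By analyticity, $f_R(R(r))=Ar+B$ on the whole half-line. The left side is bounded and the right side is not. This proves (b).

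\medskip
\emph{Proof of (c).} For $n=4$ only case (i) can occur. Rescale $k$ by $1/A$, which keeps it affinely parametrized. Then $F=r+B$, with $B$ and $b$ constant, and $\bar\nabla_\mu\bar\nabla_\nu r=\sigma\bar g_{\mu\nu}$ with $\sigma=\tau-KF$. Let $X=\bar\nabla r$ and $Q=X\cdot X$. Since $dQ=2\sigma\,dr$, the function $Q$ depends only on $r$, and $Q''=-2K$.

Choose the screen orthogonal to $k$ and $X$, and write its metric as $w\gamma$. From $k\cdot X=1$ and its derivative we obtain
\[
d\bar s^2=2k\,dr-Qk^2+w\gamma,\qquad
\bar\nabla_\mu k_\nu=L_{\nu\mu}+k_\mu(v_\nu-\sigma k_\nu),
\]
where $v$ is a screen vector. The tensor $L$ is built from the metric and area form of the screen, with coefficients that depend only on $r$. Hence the purely screen components of $\bar\nabla L$ vanish. The same components of the Ricci identity for $k$ reduce to $(L_{ij}-L_{ji})v_l=0$, so $v=0$.

It follows that $dk=2b\,\mathrm{vol}_\gamma$, for a suitable orientation, and that $\mathcal L_k\gamma=0$. The vector $\xi=X-Qk$ satisfies
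\[
\xi(r)=0,\qquad k\cdot\xi=1,\qquad \mathcal L_\xi k_\mu=0,\qquad
\mathcal L_\xi\gamma=2\,(\sigma-rQ/w)\,\gamma .
\]
It preserves $dk$, and hence $\mathrm{vol}_\gamma$, so $\sigma=rQ/w$. Together with $Q'=2\sigma$ and $Q''=-2K$, this gives $Q=-Kw$. Thus $\xi$ is a Killing vector of $\bar g$ that commutes with $k$. The metric $\gamma$ descends to the two-dimensional space of their orbits, and $k=du+2b\mathcal A$ with $\xi=\partial_u$.

Consider any metric of Taub--NUT form, $2k\,dr-(\Delta/w)k^2+w\gamma$, where $\Delta=\Delta(r)$ and $\gamma$ has Gaussian curvature $\kappa$. Its Ricci tensor and the Hessian of $r$ are block diagonal. They are multiples of the identity on the $(u,r)$ plane and on the screen, with respective eigenvalues
\begin{equation}
R^\mu{}_\nu:\ \ -\frac{\Delta''}{2w}+\frac{r\Delta'-\Delta}{w^2},\ \ \ \frac{\kappa}{w}-\frac{r\Delta'-\Delta}{w^2};
\qquad
\nabla^\mu\nabla_\nu r:\ \ \frac12\left(\frac\Delta w\right)',\ \ \ \frac{r\Delta}{w^2}.
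\label{eig}
\end{equation}
For the background $\Delta=-Kw^2$ and both Ricci eigenvalues equal $3K$. This gives $\kappa=4Kb^2$.

The function $m'=\eta w$ depends only on $r$. If $B\ne0$, so does $m$, by (\ref{ode}). If $B=0$, then $m=m_0(r)+c$ with $c'=0$. The block diagonal form shows that $\mathcal D$ annihilates functions of $r$. Equation (\ref{leibniz}), with $H=1/w$ and $F=r$, then gives $(1-2rL)\,\delta c=0$, so $c$ is constant. This establishes (\ref{nut}) and (\ref{nutode}).

For the converse, note that (\ref{nut}) with $m=0$ is the conformally flat Taub--NUT--(A)dS metric \cite{gp}, which has constant curvature $K$. So (\ref{nut}) is a Kerr--Schild metric with a twisting geodesic congruence. Put $\Delta=-Kw^2-m$ and $F=r+B$ in (\ref{eig}). The two eigenvalues of $E^\mu{}_\nu$ coincide exactly when (\ref{nutode}) holds. Call their common value $\lambda$, and define $f=2(\lambda+\nabla^2F)$. Then Eq.~(\ref{field}) holds, and its divergence gives $df=F\,dR$. Wherever $R'\ne0$, the function $f$ is therefore locally a function of $R$ with $f_R=F$.

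Finally, if $R-R_0$ were a constant $\chi$, then $m=\chi(r^4+6b^2r^2)/12+c_1r+c_0$. The coefficients of $r^3$ and $r^2$ in (\ref{nutode}) would give $\chi=c_1=0$, so $m$ would be constant. The theorem is proved. \hfill$\square$

\section{Discussion}

The obstruction found in Refs.~\cite{aliev,et} depends neither on the quadratic model nor on the form of the profile. In vacuum it does not depend on the dimension either. The argument is local, so it also excludes time-dependent and nonaxisymmetric profiles, and it needs no assumption on horizons or on the sign of $f_{RR}$. In four-dimensional vacuum, part (b) removes the choice of twisting congruence as well, for every polynomial or exponential model.

The condition $f_R\ne0$ in the uniqueness statement is necessary. If $f$ and $f_R$ both vanish at $R_0$, every metric with $R=R_0$ solves Eq.~(\ref{field}). This includes the non-Einstein Kerr--Newman--(A)dS metric, with no Maxwell field present. In the quadratic model this happens at $l^2=24\alpha$, where the prefactor of the final equations of Ref.~\cite{aliev} vanishes. That coupling must be excepted from the uniqueness statement made there.

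Part (c) shows that twist alone does not force constant curvature for every $f$. Taub--NUT solutions with $F$ linear in $r$ are not new. An equation equivalent to (\ref{nutode}), and a logarithmic solution for $B=0$, appear in Ref.~\cite{nut}. The overlap of the Taub--NUT and Kerr--Schild classes in Einstein gravity is discussed in Ref.~\cite{os}. What (c) adds is that no other twisting Kerr--Schild solution has varying curvature. For $B=0$ and $C,r>0$ one has explicitly
\[
m=C\left(\tfrac14r^4+b^2r^2+b^4\ln r\right)+c_0,\qquad
R=R_1-\frac{Cb^2}{r^2},\qquad
f=-2\sqrt{Cb^2(R_1-R)},
\]
with $R_1=12K+3C$. This $f$ has a singularity at finite curvature, as (b) requires.

The condition $\det L\ne0$ in (b) cannot be dropped in five dimensions. Let $d\hat s^2$ be the metric (\ref{nut}) with $K=1$ and $m=-8(\frac13r^4+2b^2r^2-b^4)$. By (\ref{eig}) it satisfies $\hat R_{\mu\nu}=-5\hat g_{\mu\nu}$. The cone $dz^2+z^2d\hat s^2$ is a twisting Kerr--Schild metric on flat space. Its Ricci eigenvalues are $0$ along $\partial_z$ and $-8/z^2$ in the other directions, so $R=-32/z^2$. The corresponding eigenvalues of the Hessian of $z^{-2}$ are $6/z^4$ and $-2/z^4$. For $f=R^2$, both sides of Eq.~(\ref{E}) then equal $384z^{-4}g_{\mu\nu}$. This solution realizes case (iii) of Lemma 2.

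Two questions remain open. For $n>4$, Lemma 2 gives necessary conditions for varying curvature, but we have not classified all solutions that meet them. We have also assumed throughout that $k$ is geodesic. In vacuum general relativity this follows from the field equations \cite{malek}, whereas in $f(R)$ gravity the term $k^\mu k^\nu\nabla_\mu\nabla_\nu F$ might allow nongeodesic congruences.

\end{document}
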